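\documentclass[11pt,twoside]{amsart}

\numberwithin{equation}{section}
\usepackage{latexsym,amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Claim}[Theorem]{Claim}

\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Universal Gr\"obner bases for critical ideals]{Universal Gr\"obner bases for the critical ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical ideals of a graph with $n$ vertices are the ideals of minors of its generalized Laplacian matrix.
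We prove that, for every graph, the $(n-1)$-minors are a Gr\"obner basis with respect to every term order, and we read the reduced basis off the shortest paths.
From this we obtain the degree and the primary decomposition of the $(n-1)$-th critical ideal of a connected graph.
Over a field, we prove that the minors are a universal Gr\"obner basis for all the critical ideals of a distance-hereditary graph, and that no larger class closed under adding pendant vertices has this property.
These results extend the Gr\"obner bases of Corrales and Valencia for complete graphs, cycles and paths, and prove their conjecture for trees.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be a graph with $n$ vertices and adjacency matrix $A=(a_{uv})$, and let $X=\{x_u\mid u\in V\}$ be a set of variables.
The \emph{generalized Laplacian matrix} of $G$ is
\[
L(G,X)=\diag(X)-A.
\]
Given a commutative ring $\mathcal P$ with $1\neq 0$, the \emph{critical ideals} of $G$ are
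\[
I_j(G,X)=\langle\, j\text{-minors of }L(G,X)\,\rangle\subseteq \mathcal P[X],\qquad 1\le j\le n,
\]
and $\gamma_{\mathcal P}(G)$ denotes the number of them that equal $\langle 1\rangle$.

Corrales and Valencia introduced these ideals in~\cite{CV} as a common refinement of the critical group and the characteristic polynomials of a graph.
Their main theorems give reduced Gr\"obner bases, for graded lexicographic orders, when $G$ is a complete graph or a cycle~\cite[Theorems 3.16, 4.20 and 4.22]{CV}.
For a cycle the only ideal that requires work is $I_{n-1}(G,X)$.
In~\cite{CVtrees} they described generators of the critical ideals of a tree by means of $2$-matchings.
They proved that these generators are a reduced Gr\"obner basis when $j=n-1$ and conjectured the same for every $j$.

Submaximal minors of symmetric matrices have also been studied in two neighboring settings.
Deng and Kretschmer~\cite{DK} treated sparse matrices in which every nonzero entry is a variable, and obtained Gr\"obner bases for particular term orders.
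Denham, Schulze and Walther~\cite{DSW} treated the configuration form of a connected matroid of rank at least two.
They showed that its submaximal minors define a reduced Cohen--Macaulay scheme of codimension three, which is integral if the matroid is $3$-connected.
In both settings the ideals are homogeneous, whereas the off-diagonal entries of $L(G,X)$ are prescribed constants.

\medskip

The purpose of this article is to pass from individual families to general graphs, and from particular term orders to all of them.
In Section~\ref{sec:all} we prove that, for every graph and every base ring, the $(n-1)$-minors are a universal Gr\"obner basis.
More precisely, a term order selects one path $\pi_{uv}$ between any two vertices of the same component, and Theorem~\ref{thm:main} states that
\[
\{\,\text{the }(u,v)\text{-cofactor of }L(G,X)\mid \pi_{uv}\text{ is maximal under inclusion}\,\}
\]
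is the reduced Gr\"obner basis of $I_{n-1}(G,X)$.
Over a field, if $G$ is connected and is not a path, we deduce that this ideal is radical of codimension three and degree
\[
\binom{n+1}{3}-W(G),
\]
where $W(G)$ is the Wiener index.
Theorem~\ref{thm:primes} gives its minimal primes.

Section~\ref{sec:dh} deals with the whole range $1\le j\le n$.
Here some hypothesis is needed, since~\cite[Example 3.14]{CV} exhibits a trivial critical ideal with no nonzero constant minor.
Theorem~\ref{thm:dh} shows that, over any field, the $j$-minors are a universal Gr\"obner basis for all $j$ when $G$ is distance-hereditary.
For block graphs we find the reduced basis over any ring, which contains the theorem of~\cite{CV} on complete graphs and proves the conjecture of~\cite{CVtrees}.
Finally, Theorem~\ref{thm:sharp} shows that this class is optimal in the following sense: if $G$ is not distance-hereditary and a leaf is attached to each vertex, then the $(2n-2)$-minors of the resulting graph are not a Gr\"obner basis for any term order.
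We do not describe Gr\"obner bases for $j\le n-2$ outside the distance-hereditary class.

\section{Preliminaries}
Graphs are finite and simple unless they are said to be weighted.
A \emph{weighted graph} over $\mathcal P$ is given by a symmetric matrix $A=(a_{uv})$ with zero diagonal whose nonzero entries are not zero divisors.
Its edges are the pairs $uv$ with $a_{uv}\ne0$, and $L(G,X)$ and $I_j(G,X)$ are defined as above.
This covers simple graphs over any ring and multigraphs over $\mathbb Z$.

A path may consist of a single vertex, which then counts as both of its ends.
We often identify a path or an induced subgraph with its vertex set, and we write $x^U=\prod_{u\in U}x_u$ for $U\subseteq V$.
A \emph{$k$-linkage} is a family $\LL$ of $k$ vertex-disjoint paths, and $V(\LL)$ is the set of vertices that it covers.

\medskip

Let $M$ be a symmetric matrix with rows and columns indexed by a set $Y$.
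The \emph{graph of $M$} has vertex set $Y$ and an edge $yz$ whenever $y\ne z$ and $M_{yz}\neq0$.
We write $M[R;R']$ for the submatrix with rows $R$ and columns $R'$, and $M(R;R')$ for the one in which these rows and columns are deleted.
Also, $M[R]=M[R;R]$, the ideal of $j$-minors is $I_j(M)$, and an empty determinant equals $1$.

Suppose that $|R|=|R'|=k$.
A bijection $Y\setminus R'\to Y\setminus R$ consists of $k$ disjoint paths from $R$ to $R'$, those at $R\cap R'$ being single vertices, together with a permutation of the remaining indices.
Grouping the terms of the determinant accordingly gives the classical expansion
\begin{equation}\label{eq:paths}
\det M(R;R')=\sum_{\LL}\pm\, w(\LL)\det M[Y\setminus V(\LL)].
\end{equation}
Here $\LL$ runs over the $k$-linkages from $R$ to $R'$ in the graph of $M$, and $w(\LL)$ is the product of the entries on the edges of $\LL$.

If $F\subseteq Y$ and $M[F]$ is invertible, then $M/F$ denotes the Schur complement of $M[F]$ in $M$.
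For $R,R'\subseteq Y\setminus F$ we have
\begin{equation}\label{eq:schur}
\det M(R;R')=\pm\det M[F]\cdot\det (M/F)(R;R')\quad\text{and}\quad I_{j+|F|}(M)=I_j(M/F).
\end{equation}
Restriction to $Y\setminus F$ identifies $\ker M$ with $\ker (M/F)$, and Schur complements may be taken in stages.

\subsection{Gr\"obner bases}
Fix a term order $\prec$ on $\mathcal P[X]$.
For $f\neq0$, let $\lp(f)$ be its largest monomial and let $\lt(f)$ be that monomial together with its coefficient.
A finite set of nonzero elements of an ideal $I$ is a \emph{Gr\"obner basis} if its leading terms generate $\Lt(I)=\langle\lt(f)\mid 0\neq f\in I\rangle$.
It is \emph{reduced} if its elements are monic and no monomial of one of them is divisible by the leading monomial of another.
It is \emph{universal} if it is a Gr\"obner basis for every term order.
When we say that the $j$-minors are a Gr\"obner basis, the zero minors are omitted.

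We use three standard facts over a field; see~\cite{AL,CLO}.
Nonzero polynomials in pairwise disjoint sets of variables are a Gr\"obner basis of the ideal that they generate.
A Gr\"obner basis remains one after a field extension.
For a graded order, $I$ and $\Lt(I)$ have the same dimension and degree.

Finally, if $\mathcal P$ is reduced and $I$ has a Gr\"obner basis of monic polynomials with squarefree leading monomials, then $I$ is radical.
Indeed, if $f\notin I$, then the leading monomial of its remainder $r$ is divisible by none of these monomials, and the same is true for every power of $r$.

\section{The $(n-1)$-th critical ideal of a graph}\label{sec:all}
In this section $G$ is a weighted graph with $n\ge2$ vertices, $L=L(G,X)$, and $\prec$ is any term order.
We first find a Gr\"obner basis of $I_{n-1}(G,X)$, and then use it to compute the degree and the primary decomposition of this ideal.

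Let $q_{uv}=q_{vu}$ be the entries of the adjugate of $L$.
Up to sign, these are the $(n-1)$-minors.
Closing a path with $\ell$ edges gives a cyclic permutation of sign $(-1)^\ell$, so in this case~\eqref{eq:paths} reads
\begin{equation}\label{eq:q}
q_{uv}=\sum_{Q}a(Q)\det L[V\setminus Q],
\end{equation}
where $Q$ runs over the paths from $u$ to $v$ and $a(Q)$ is the product of the weights of the edges of $Q$.
In particular, $q_{uv}=0$ when $u$ and $v$ lie in different components.

\begin{Definition}
A path $Q$ from $u$ to $v$ is a \emph{geodesic} if $x^Q$ is smallest with respect to $\prec$ among all paths from $u$ to $v$.
A geodesic is \emph{maximal} if it is contained in no other geodesic.
\end{Definition}

For a graded order, geodesics are shortest paths and the order serves only to break ties.

\begin{Lemma}\label{lem:geo}
Let $u$ and $v$ be vertices, possibly equal, of the same component of $G$.
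\begin{enumerate}[(i)]
\item There is exactly one geodesic $\pi_{uv}$ from $u$ to $v$, and it is an induced path.
\item If $s,t\in\pi_{uv}$, then $\pi_{st}$ is the subpath of $\pi_{uv}$ between $s$ and $t$.
\item $\lt(q_{uv})=a(\pi_{uv})\,x^{V\setminus\pi_{uv}}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) A chord would give a path on a proper subset of the vertices, and hence a smaller monomial.
Thus geodesics are induced.
Two geodesics from $u$ to $v$ have the same vertex set, so they coincide.

(ii) Let $R$ be the subpath, and suppose that $x^{\pi_{st}}\prec x^R$.
Replacing $R$ by $\pi_{st}$ gives a walk from $u$ to $v$.
This walk contains a path $Q$ from $u$ to $v$, and $x^Q$ divides $x^{\pi_{uv}\setminus R}\,x^{\pi_{st}}\prec x^{\pi_{uv}}$, a contradiction.

(iii) The polynomial $\det L[U]$ is $x^U$ plus a combination of proper divisors of $x^U$.
Moreover, $x^{V\setminus Q}\succ x^{V\setminus Q'}$ if and only if $x^Q\prec x^{Q'}$.
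Now apply~\eqref{eq:q} and (i).
\end{proof}

We can now prove the first main result.

\begin{Theorem}\label{thm:main}
Let $G$ be any weighted graph over $\mathcal P$ with $n\geq 2$ vertices.
For every term order, the leading term of each nonzero element of $I_{n-1}(G,X)$ is a multiple of some $\lt(q_{uv})$.
In particular, the $(n-1)$-minors of $L(G,X)$ are a universal Gr\"obner basis of $I_{n-1}(G,X)$.
If $G$ is simple, then
\[
\{q_{uv}\mid \pi_{uv}\text{ is a maximal geodesic}\}
\]
is the reduced Gr\"obner basis.
\end{Theorem}
\begin{proof}
Let $\mathcal B$ be the family consisting of
\begin{itemize}
\item the products $m\det L$, where $m$ is any monomial, and
\item the products $m\,q_{uv}$, where $\{u,v\}$ is a set of one or two vertices of the same component and $m$ is a monomial involving neither $x_u$ nor $x_v$.
\end{itemize}
All of them belong to $I_{n-1}(G,X)$.

\begin{Claim}\label{cl:span}
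The family $\mathcal B$ spans $I_{n-1}(G,X)$ as a $\mathcal P$-module.
\end{Claim}
\begin{proof}
We show by induction on $\deg m$ that every product $m\,q_{uv}$ is in the span.
This is clear if $m$ involves neither $x_u$ nor $x_v$.
Otherwise, as $q_{uv}=q_{vu}$, we may assume that $m=m'x_u$.
The identity $L\cdot\operatorname{adj}L=\det L\cdot\mathrm{Id}$ gives
\[
m\,q_{uv}=\delta_{uv}\,m'\det L+\sum_{w}a_{uw}\,m'q_{wv},
\]
and the induction hypothesis applies to the terms of the sum.
\end{proof}

\begin{Claim}\label{cl:distinct}
The members of $\mathcal B$ have pairwise distinct leading monomials.
\end{Claim}
\begin{proof}
For a monomial $\mu$, let $N(\mu)$ be the set of vertices whose variables do not divide $\mu$.
If $\mu=\lp(m\det L)$, then $N(\mu)=\emptyset$.
If $\mu=\lp(m\,q_{uv})$, then Lemma~\ref{lem:geo}(iii) gives
\[
\{u,v\}\subseteq N(\mu)\subseteq\pi_{uv}.
\]
Suppose that also $\{s,t\}\subseteq N(\mu)\subseteq\pi_{st}$.
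By Lemma~\ref{lem:geo}(ii), each of $\pi_{st}$ and $\pi_{uv}$ is a subpath of the other, so $\{s,t\}=\{u,v\}$.
Hence $\mu$ determines the factor $\det L$ or $q_{uv}$, and then it determines $m$.
\end{proof}

Write a nonzero $f\in I_{n-1}(G,X)$ as $\sum_{b\in\mathcal B}c_b\,b$ with $c_b\in\mathcal P$.
The leading coefficients of the members of $\mathcal B$ are not zero divisors.
By Claim~\ref{cl:distinct}, it follows that $\lt(f)=c_b\lt(b)$ for some $b$.
Since $\lt(\det L)=x_v\lt(q_{vv})$, this proves the first assertion.

Now let $G$ be simple.
Then $\lt(q_{uv})=x^{V\setminus\pi_{uv}}$, so the maximal geodesics suffice for a Gr\"obner basis.
The polynomial $q_{uv}$ involves neither $x_u$ nor $x_v$.
If one of its monomials is divisible by $x^{V\setminus\pi_{st}}$, then $u,v\in\pi_{st}$ and so $\pi_{uv}\subseteq\pi_{st}$.
When $\pi_{uv}$ is maximal this forces $\{s,t\}=\{u,v\}$.
Therefore the basis is reduced.
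\end{proof}

\begin{Example}
Take a graded order.
The maximal geodesics of the cycle $C_{2m+1}$ are its paths with $m$ edges, and we recover~\cite[Theorem 4.20]{CV}.
In $C_{2m}$ the order selects one of the two paths between each antipodal pair.
The maximal geodesics are these $m$ paths and the paths with $m-1$ edges that lie in none of them, which gives~\cite[Theorem 4.22]{CV}.
In a tree, for any order, the maximal geodesics are the paths between leaves, which gives the basis found in~\cite{CVtrees}.
For the Petersen graph and any graded order, the reduced basis of $I_9$ consists of the $30$ cofactors indexed by nonadjacent pairs.
\end{Example}

\begin{Corollary}\label{cor:radical}
Let $G$ be a simple graph, or a weighted graph over a field.
If $\mathcal P$ is reduced, then $I_{n-1}(G,X)$ is radical.
For any $\mathcal P$, this ideal is trivial if and only if $G$ is a path.
\end{Corollary}
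\begin{proof}
The leading terms in Theorem~\ref{thm:main} are squarefree and have unit coefficients.
One of them is constant if and only if some geodesic contains every vertex, and geodesics are induced paths.
\end{proof}

The second assertion contains~\cite[Conjecture 4.12]{CV}, but it is not new.
It was proved over $\mathbb Z$ in~\cite{CVtrees}, and it also follows from Fiedler's characterization of tridiagonal matrices~\cite{Fiedler} and its extension to other fields~\cite{BLD}.

\begin{Remark}
Theorem~\ref{thm:main} fails for digraphs.
Take the complete digraph on three vertices and double the arc from $v_1$ to $v_2$.
No $2$-minor is constant, but $x_2+1$ and $x_2+2$ are both $2$-minors.
\end{Remark}

\subsection{The degree and the Wiener index}
For the rest of this section the base ring is a field $K$, the weighted graph $G$ is connected, and $I=I_{n-1}(G,X)$.
The \emph{Wiener index} of $G$ is $W(G)=\sum_{\{u,v\}}\operatorname{dist}(u,v)$, where distance is measured in number of edges.

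We use a theorem of Kutz~\cite{Kutz}, as is done in~\cite{DSW}: if the submaximal minors of a symmetric matrix over a Noetherian ring generate a proper ideal of grade three, then this ideal is perfect.

\begin{Theorem}\label{thm:degree}
For every term order,
\[
\Lt(I)=\bigcap\,\langle x_a,x_b,x_c\rangle,
\]
where the intersection is over the triples of vertices that lie on no common geodesic.
If $G$ is not a path, then $K[X]/I$ is Cohen--Macaulay of pure dimension $n-3$ and has degree
\[
\binom{n+1}{3}-W(G).
\]
\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:main}, a monomial $\mu$ is in $\Lt(I)$ if and only if $N(\mu)$ lies on a geodesic.
So we must show that a nonempty set $N$ lies on a geodesic whenever each of its triples does.
Choose $u,v\in N$ with $\pi_{uv}$ maximal under inclusion among such choices, and let $w\in N$.
The vertices $u,v,w$ lie on a geodesic.
The subpath that they span is a geodesic that has its ends in $N$ and contains $\pi_{uv}$.
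Hence it equals $\pi_{uv}$, and $w\in\pi_{uv}$.

Suppose that $G$ is not a path, and take a graded order.
Then $I$ has codimension three, and its degree is the number of triples on no geodesic.
A triple on a geodesic is specified by its two extreme vertices $u,v$ and an interior vertex of $\pi_{uv}$.
Therefore the degree is
\[
\binom n3-\sum_{\{u,v\},\,u\neq v}\big(\operatorname{dist}(u,v)-1\big)=\binom{n+1}{3}-W(G).
\]
By Kutz's theorem $I$ is perfect, so it is unmixed and $K[X]/I$ is Cohen--Macaulay.
\end{proof}

\subsection{The primary decomposition}
A \emph{split} of $G$ is a partition $V=Y\sqcup Y'$ with $|Y|,|Y'|\geq2$ and $\rank A[Y;Y']\le1$.
For a simple graph this is Cunningham's notion~\cite{Cunningham}: the edges between $Y$ and $Y'$ form a complete bipartite graph.
For four distinct vertices we write $ab|cd$ if some split has $a,b\in Y$ and $c,d\in Y'$.

Splits are detected by minors, through the following theorem of Hartfiel and Loewy~\cite{HL}.
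Consider a square matrix of order $m$ whose entries are elements of $K$ or variables, with no variable repeated.
If it is singular, then it has an $r\times s$ submatrix with entries in $K$ and rank at most $r+s-m-1$.

\begin{Lemma}\label{lem:split}
For distinct vertices $a,b,c,d$, we have $\det L(\{c,d\};\{a,b\})=0$ if and only if $ab|cd$.
\end{Lemma}
\begin{proof}
Given such a split, the rank of this matrix of order $n-2$ is at most
\[
1+(n-2-|Y|)+(n-2-|Y'|)=n-3.
\]
Conversely, if the matrix is singular, then there are disjoint sets $Y\subseteq V\setminus\{c,d\}$ and $Y'\subseteq V\setminus\{a,b\}$ with $\rank A[Y;Y']\le|Y|+|Y'|-n+1$.
This inequality survives the addition of a new vertex to either set.
So we may assume that $a,b\in Y$, that $c,d\in Y'$, and that $Y\cup Y'=V$, which gives a split.
\end{proof}

\begin{Definition}
A triple of vertices is \emph{free} if none of its members separates the other two in $G$.
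Let $\Gamma(G)$ be the graph on the free triples in which $\{a,b,c\}$ and $\{v,b,c\}$, with $v\neq a$, are adjacent when neither $vb|ac$ nor $vc|ab$ holds.
\end{Definition}

\begin{Theorem}\label{thm:primes}
For each free triple $B$ there is a unique prime $\pp_B\supseteq I$ such that $\pp_B\cap K[x_w\mid w\notin B]=0$.
These are the minimal primes of $I$, and
\[
I_{n-1}(G,X)=\bigcap_{B\text{ free}}\pp_B.
\]
Moreover, $\pp_B=\pp_{B'}$ if and only if $B$ and $B'$ lie in the same component of $\Gamma(G)$.
\end{Theorem}
\begin{proof}
Let $B=\{a,b,c\}$ be any triple and let $K_B=K(x_w\mid w\notin B)$.
Over $K_B[x_a,x_b,x_c]$ we can form the $3\times3$ Schur complement $\Sigma=(s_{yz})=L/(V\setminus B)$, and by~\eqref{eq:schur} the ideal $I$ extends to $I_2(\Sigma)$.
Both $s_{aa}-x_a$ and $s_{ab}$ belong to $K_B$.
Up to a nonzero factor, $s_{ab}$ is the $(a,b)$-cofactor of $L(G\setminus c,X)$.
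By Lemma~\ref{lem:geo}, it vanishes exactly when $c$ separates $a$ from $b$.

If $c$ separates $a$ from $b$, then $s_{ac}s_{bc}\ne0$ because $G$ is connected.
The minor $s_{ab}s_{cc}-s_{ac}s_{bc}$ is then a unit.
If $B$ is free, then the three minors
\[
s_{bc}s_{aa}-s_{ab}s_{ac},\qquad s_{ac}s_{bb}-s_{ab}s_{bc},\qquad s_{ab}s_{cc}-s_{ac}s_{bc}
\]
vanish at a single point $(x_a,x_b,x_c)\in K_B^3$ and generate its maximal ideal.
At this point $\Sigma$ has rank one and no zero entry, so $I_2(\Sigma)$ is that maximal ideal.

Thus a prime containing $I$ and meeting $K[x_w\mid w\notin B]$ trivially exists exactly when $B$ is free, and then it is unique.
By uniqueness it is minimal over $I$.
Conversely, every minimal prime has dimension $n-3$ by Theorem~\ref{thm:degree}.
Some $n-3$ variables are algebraically independent modulo it, so it is of the form $\pp_B$.
Since $I$ is radical, the formula for $I$ follows.

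Now fix a minimal prime $\pp$, and let $\kappa$ be the field of fractions of $K[X]/\pp$.
By the above, the kernel of $L$ over $\kappa$ has dimension two.
Let $p_v$ be the linear form $\varphi\mapsto\varphi_v$ on this kernel.

\begin{Claim}\label{cl:indep}
A triple $B=\{a,b,c\}$ is free with $\pp_B=\pp$ if and only if $p_a,p_b,p_c$ are pairwise linearly independent.
\end{Claim}
\begin{proof}
If $\pp=\pp_B$, then $\ker L\cong\ker\Sigma$ is a plane in $\kappa^3$ whose equation has three nonzero coefficients.
Any two coordinates are independent on such a plane.

Conversely, suppose that the forms are pairwise independent.
Let $D$ be a $K$-derivation of $\kappa$ with $Dx_w=0$ for all $w\notin B$.
For $\varphi,\psi\in\ker L$, differentiate $L\psi=0$ and multiply by $\varphi^t$ to get
\[
\sum_{y\in B}(Dx_y)\,\varphi_y\psi_y=0.
\]
Choose nonzero $\varphi$ and $\psi$ with $\varphi_b=\psi_c=0$.
Then $\varphi_a\psi_a\neq0$, so $Dx_a=0$.
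By symmetry $D=0$.
A finitely generated field extension with no nonzero derivation is algebraic, so $\kappa$ is algebraic over the subfield generated by the $x_w$ with $w\notin B$.
As $\kappa$ has transcendence degree $n-3$, these $x_w$ are algebraically independent in $\kappa$.
Hence $B$ is free and $\pp=\pp_B$.
\end{proof}

\begin{Claim}\label{cl:dep}
If $\pp=\pp_{\{a,b,c\}}$ and $v\notin\{a,b,c\}$, then $p_v$ and $p_b$ are dependent if and only if $vb|ac$.
\end{Claim}
\begin{proof}
The minor $\det L(\{a,c\};\{v,b\})$ does not involve $x_a,x_b,x_c$, so it vanishes in $\kappa$ only if it is the zero polynomial.
By Lemma~\ref{lem:split}, the relation $vb|ac$ is therefore equivalent to the existence of a nonzero $\varphi\in\kappa^V$ with $\varphi_v=\varphi_b=0$ and $L\varphi$ supported on $\{a,c\}$.
The vector $L\varphi$ is orthogonal to $\ker L$, that is, $(L\varphi)_a\,p_a+(L\varphi)_c\,p_c=0$.
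Hence any such $\varphi$ lies in $\ker L$.
So it exists if and only if $p_v$ and $p_b$ are dependent.
\end{proof}

Let $\pp=\pp_{\{a,b,c\}}$.
By the two claims, $\{v,b,c\}$ is a free triple with the same prime if and only if neither $vb|ac$ nor $vc|ab$ holds.
In particular, adjacent triples of $\Gamma(G)$ have the same prime.

Conversely, let $B\ne B'$ and $\pp_B=\pp_{B'}=\pp$, and take $v\in B'\setminus B$.
If $p_v$ is proportional to $p_a$ for some $a\in B$, then $a\notin B'$ and we replace $a$ by $v$.
Otherwise we replace any $a\in B\setminus B'$ by $v$.
By Claim~\ref{cl:indep} the new triple has prime $\pp$, so it is adjacent to $B$.
It also has more vertices in common with $B'$.
Repeating this step joins $B$ to $B'$ in $\Gamma(G)$.
\end{proof}

\begin{Corollary}
If $n\ge4$ and $G$ has no split, then $I_{n-1}(G,X)$ is prime.
\end{Corollary}
\begin{proof}
A cut vertex $c$, together with a smallest component of $G\setminus c$, would be one side of a split.
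So every triple is free, and any two triples sharing two vertices are adjacent.
Hence $\Gamma(G)$ is connected.
\end{proof}

\begin{Example}
The Petersen graph has no split and has Wiener index $75$, so its ideal $I_9$ is prime of degree $165-75=90$.
At the other extreme, $\Gamma(K_n)$ has no edges, so $I_{n-1}(K_n,X)$ has $\binom n3$ minimal primes, in agreement with~\cite[Corollary 3.18]{CV}.
\end{Example}

\section{Critical ideals of distance-hereditary graphs}\label{sec:dh}
In this section we consider all the critical ideals.
Unless we say otherwise, the base ring is a field $K$.
We first represent $L(G,X)$ by a matrix whose graph is a forest, and then reduce the Gr\"obner basis property to a min--max lemma on forests.

A graph is \emph{distance-hereditary} if each of its induced paths is a shortest path between its ends.
Examples are forests, complete multipartite graphs, cographs and block graphs.
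Two vertices are \emph{twins} if they have the same neighbors among the other vertices.
Bandelt and Mulder~\cite{BM} proved that each of the following conditions is equivalent to being distance-hereditary.
\begin{enumerate}[(a)]
\item Every component can be built from one vertex by repeatedly adding a pendant vertex or replacing a vertex by two twins, adjacent or not.
\item There is no induced cycle of length at least five, and no induced \emph{house} (the complement of $P_5$), \emph{gem} (the cone over $P_4$) or \emph{domino} (the $2\times3$ grid).
\end{enumerate}

\begin{Definition}
A \emph{forest model} of $G$ is a symmetric matrix $M$ indexed by a set $V\sqcup F$ such that
\begin{enumerate}[(i)]
\item $M_{vv}-x_v\in K$ for $v\in V$, and all the other entries are in $K$,
\item the graph $T$ of $M$ is a forest, and
\item $M[F]$ is invertible and $M/F=L(G,X)$.
\end{enumerate}
\end{Definition}

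\begin{Lemma}\label{lem:model}
Every distance-hereditary graph has a forest model in which each vertex of $F$ has degree at least three.
\end{Lemma}
\begin{proof}
We first build some model by following (a), and taking direct sums over the components.
A pendant vertex $u$ at $z\in V$ is added to $T$ as a leaf, with $M_{uu}=x_u$ and $M_{uz}=-1$.

Suppose that $z$ is replaced by twins $u$ and $v$.
Let $\varepsilon=1$ if they are adjacent and $\varepsilon=0$ otherwise.
Substitute $x_z=-\varepsilon$, put $z$ and a new vertex $f$ in $F$, and join $f$ to $z$, $u$ and $v$ by setting
\[
M_{ff}=0,\quad M_{fz}=1,\quad M_{fu}=M_{fv}=-1,\quad M_{uu}=x_u+\varepsilon,\quad M_{vv}=x_v+\varepsilon.
\]
After the old set $F$ is eliminated, the block on $\{z,f\}$ is
$\left[\begin{smallmatrix}-\varepsilon&1\\1&0\end{smallmatrix}\right]$, with inverse
$\left[\begin{smallmatrix}0&1\\1&\varepsilon\end{smallmatrix}\right]$.
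Eliminating this block copies the old off-diagonal entries of the row of $z$ to the rows of $u$ and $v$, subtracts $\varepsilon$ from the four entries indexed by $\{u,v\}$, and changes nothing else.
So we again have a model.

Now take a model with $|F|$ minimum, and suppose that $f\in F$ has degree at most two.
If $M_{ff}\ne0$, then $M/\{f\}$ is a smaller model, because its graph is obtained by deleting $f$ and joining its neighbors if there are two.
If $M_{ff}=0$, then $f$ has a neighbor $g\in F$, since $M[F]$ is invertible.
The block $M[\{f,g\}]$ is invertible, and the $(g,g)$-entry of its inverse is zero.
Hence the graph of $M/\{f,g\}$ is obtained by deleting $f$ and $g$ when $f$ has degree one, and by contracting both edges at $f$ when it has degree two.
This too is a smaller model, a contradiction.
\end{proof}

For an induced subgraph $C$ of $T$, put $d(C)=\det M[C]$.
This is the product of the values of $d$ on the components of $C$.
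Part (i) of the next lemma is the description of the minors of a tree given in~\cite{CVtrees}, and part (ii) follows the argument of~\cite[Theorem 3.13]{CV}.

\begin{Lemma}\label{lem:forest}
Let $M$ be a symmetric matrix of order $N$ whose graph $T$ is a forest.
\begin{enumerate}[(i)]
\item If $\LL$ is a linkage from $R$ to $R'$ in $T$, then $\det M(R;R')=\pm\,w(\LL)\,d(T\setminus V(\LL))$.
\item If $C_1,\dots,C_r$ are distinct components of $T\setminus S$ and $r>|S|+k$, where $k\geq0$, then
\[
I_{N-k}(M)\subseteq\langle d(C_1),\dots,d(C_r)\rangle.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Deleting an edge $e$ breaks a component of $T$ into two trees.
A linkage from $R$ to $R'$ uses $e$ if and only if these trees contain unequal numbers of vertices from $R$ and from $R'$.
Thus the linkage is unique, and~\eqref{eq:paths} has only one term.

(ii) Expand an $(N-k)$-minor along its rows and columns in $S$.
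This shows that it lies in the ideal generated by the minors of $M[T\setminus S]$ that omit $k+|S|$ rows and $k+|S|$ columns.
This matrix is block diagonal, so a nonzero minor omits equally many rows and columns from each block.
As $r>k+|S|$, some block $M[C_i]$ is left intact, and $d(C_i)$ divides the minor.
\end{proof}

The next lemma extends the min--max formula of Johnson and Leal Duarte~\cite{JLD} for the path cover number of a tree, which is the case in which every subtree is bad.

\begin{Lemma}\label{lem:minmax}
Let each subtree of a forest $T$ be labeled good or bad in an arbitrary way.
Then there are an integer $m\ge0$, an $m$-linkage $\LL$ and a set of vertices $S$ such that every component of $T\setminus V(\LL)$ is good and at least $|S|+m$ components of $T\setminus S$ are bad.
\end{Lemma}
\begin{proof}
We use induction on the number of vertices, and we may assume that $T$ is a rooted tree.
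Let $T_y$ be the subtree formed by $y$ and its descendants, and call a child $y$ bad if $T_y$ is bad.
Suppose that no vertex of $T_y$ has two bad children.
The \emph{descending path} $Q_y$ starts at $y$ and moves to the bad child for as long as there is one.
Every component of $T_y\setminus Q_y$ is good.

If no vertex of $T$ has two bad children, take $S=\emptyset$.
Let $\LL$ be empty if $T$ is good, and let it consist of the descending path of the root if $T$ is bad.

Otherwise, let $p$ be a deepest vertex with at least two bad children, and let these be $y_1,\dots,y_r$.
Join $Q_{y_1}$ and $Q_{y_2}$ through $p$.
Together with $Q_{y_3},\dots,Q_{y_r}$ this gives $r-1$ paths whose complement in $T_p$ has only good components.
Let $m'$, $\LL'$ and $S'$ be given by induction for $T\setminus T_p$.
Add our $r-1$ paths to $\LL'$, and put $S=S'\cup\{p\}$ and $m=m'+r-1$.
Then $T\setminus S$ has at least $|S'|+m'+r=|S|+m$ bad components.
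\end{proof}

We need one more lemma, which holds for every graph.

\begin{Lemma}\label{lem:down}
If $D$ is a nonzero $(j+1)$-minor of $L(G,X)$, then some nonzero $j$-minor has a leading monomial that divides $\lp(D)$.
\end{Lemma}
\begin{proof}
Minors have degree at most one in each variable.
If $x_v$ divides $\lp(D)$, then $\partial D/\partial x_v$ is a $j$-minor up to sign, and its leading monomial is $\lp(D)/x_v$.

Otherwise $D$ is a nonzero constant.
Let $H$ be the inverse of the corresponding submatrix.
Its entries are $j$-minors up to constant factors, and $\partial H_{ab}/\partial x_v=-H_{av}H_{vb}$ for each variable $x_v$ of the submatrix.
So every nonconstant entry of $H$ gives rise to a nonzero entry of smaller degree.
Hence some entry is a nonzero constant.
\end{proof}

We are now ready for the second main result.

\begin{Theorem}\label{thm:dh}
Let $G$ be a distance-hereditary graph with $n$ vertices and let $K$ be any field.
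For every $1\le j\le n$, the $j$-minors of $L(G,X)$ are a universal Gr\"obner basis of $I_j(G,X)\subseteq K[X]$.
\end{Theorem}
\begin{proof}
Let $M$ be a model as in Lemma~\ref{lem:model}, of order $N$ and with graph $T$.
Put $k=n-j$, so that $I_j(G,X)=I_{N-k}(M)$ by~\eqref{eq:schur}.
Fix a term order and a nonzero $f\in I_j(G,X)$, and let $\mu=\lp(f)$.
Call a subtree $C$ of $T$ \emph{good} if $d(C)\ne0$ and $\lp(d(C))$ divides $\mu$, and \emph{bad} otherwise.
Call a linkage $\LL$ \emph{admissible} if every component of $T\setminus V(\LL)$ is good.

The determinants of disjoint subtrees involve disjoint sets of variables, so the nonzero ones are a Gr\"obner basis of the ideal that they generate.
This gives the following fact.
\begin{enumerate}
\item[$(*)$] If $C_1,\dots,C_r$ are disjoint bad subtrees, then no nonzero element of $\langle d(C_1),\dots,d(C_r)\rangle$ has a leading monomial that divides $\mu$.
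\end{enumerate}

Let $m$ and $S$ be given by Lemma~\ref{lem:minmax}.
If $m>k$, then by Lemma~\ref{lem:forest}(ii) the polynomial $f$ lies in the ideal generated by the determinants of the bad components of $T\setminus S$.
This contradicts $(*)$.
Hence there is an admissible linkage with at most $k$ paths.

\begin{Claim}
There is an admissible linkage with at most $k$ paths, all of whose ends are in $V$.
\end{Claim}
\begin{proof}
Root each component of $T$.
Choose an admissible linkage $\LL$ with the fewest paths and, subject to this, with the largest sum of the depths of its ends.
Suppose that a path $Q\in\LL$ has an end $y\in F$.
As $y$ has degree at least three, it has at least two children.
At most one of them is on $Q$, so we can choose a child $c\notin Q$.

Suppose first that $c$ lies on another path $Q'$ of $\LL$.
If $c$ is an end of $Q'$, then the edge $yc$ joins $Q$ and $Q'$ into one path.
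If not, both neighbors of $c$ on $Q'$ are children of $c$.
Let $c'$ be one of them, and replace the edge $cc'$ by $yc$.
This replaces the end $y$ by the deeper end $c'$.
Neither operation changes $V(\LL)$, so each contradicts the choice of $\LL$.

Suppose now that $c$ lies in a component $C$ of $T\setminus V(\LL)$.
Then $C$ is good, and it consists of $c$ and some of its descendants.
For $z\in C$, at most one component of $C\setminus z$ is bad.
Indeed, if $C_1$ and $C_2$ were both bad, then Lemma~\ref{lem:forest}(ii), applied to $M[C]$ with $k=0$ and $S=\{z\}$, would give $d(C)\in\langle d(C_1),d(C_2)\rangle$, contrary to $(*)$.
So the descending path of $c$ in the rooted tree $C$ is defined, and its complement in $C$ has only good components.
Appending this path to $Q$ gives an admissible linkage in which $y$ is replaced by a deeper end, again a contradiction.
\end{proof}

Let $\LL$ be such a linkage, with $m'\le k$ paths.
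Orient its paths, and let $R,R'\subseteq V$ be the sets of their initial and final vertices.
By~\eqref{eq:schur} and Lemma~\ref{lem:forest}(i), the minor $\det L(G,X)(R;R')$ is a nonzero constant times $d(T\setminus V(\LL))$.
This is a product of determinants of good subtrees.
Their leading monomials are pairwise coprime and divide $\mu$, so the leading monomial of the minor divides $\mu$.
The minor has order $n-m'\ge j$, and repeated use of Lemma~\ref{lem:down} gives a $j$-minor whose leading monomial divides $\mu$.
\end{proof}

\begin{Corollary}
Over a field $K$, all the critical ideals of a distance-hereditary graph $G$ are radical.
Moreover, $\gamma_K(G)$ is the largest order of a minor of $L(G,X)$ that is a nonzero constant.
\end{Corollary}
\begin{proof}
Minors have squarefree leading monomials, and a Gr\"obner basis of $\langle1\rangle$ contains a nonzero constant.
\end{proof}

The next example shows that the field cannot be replaced by $\mathbb Z$ in Theorem~\ref{thm:dh}.

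\begin{Example}
Let $G$ consist of two disjoint copies of $K_{2,2,2,1}$, and let $x\succ y$ be the variables of the two vertices of degree six.
In the first copy, take one vertex from each part of size two as a row and the other as a column.
This gives the $3$-minor $\pm2$, and adding the seventh vertex gives the $4$-minor $\pm(2x+3)$.
So over $\mathbb Z$ the third critical ideal of each copy is trivial, and $I_7(G,X)$ contains $2x+3$, $2y+3$ and
\[
(x+1)(2y+3)-(y+1)(2x+3)=x-y.
\]
When $x=y=-3/2$ and the other variables are zero, $L(G,X)$ has rank six, so all its $7$-minors vanish.
In particular, none is a nonzero constant.
A $7$-minor with leading monomial $x$ is a product of minors of the two copies, so it has the form $\alpha x+h$, where $h$ involves neither $x$ nor $y$.
Its vanishing forces $\alpha$ to be even.
Thus $\lt(x-y)=x$ is not in the ideal generated by the leading terms of the $7$-minors.
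\end{Example}

\subsection{The critical ideals of block graphs and trees}
A \emph{block graph} is a graph whose blocks are complete.
For these graphs we obtain the reduced basis over any ring, and it does not depend on the term order.

Call a linkage $\LL$ of a block graph $G$ \emph{thin} if it has at most one edge in each block.
Say that $\LL$ \emph{uses} a block if it has an edge in it.
Let $G_\LL$ be obtained from $G$ by deleting $V(\LL)$ and all the edges of the used blocks, and let $e_v$ be the number of used blocks that contain $v$.
Define
\[
d_\LL=\det L(G_\LL,X+e),
\]
where $X+e$ means that each $x_v$ is replaced by $x_v+e_v$.

\begin{Theorem}\label{thm:block}
Let $G$ be a block graph with $n$ vertices, and let $1\le j\le n$.
For every base ring $\mathcal P$ and every term order, the reduced Gr\"obner basis of $I_j(G,X)$ is the set of polynomials $d_\LL$, where $\LL$ runs over the thin $(n-j)$-linkages whose vertex sets are maximal under inclusion.
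\end{Theorem}
\begin{proof}
First let $\mathcal P=\mathbb Q$.
Let $F$ be the set of blocks that have an edge, and let $b_v$ be the number of them that contain $v$.
Put $M_{vv}=x_v+b_v$ for $v\in V$, put $M_{BB}=1$ and $M_{vB}=M_{Bv}=1$ for $v\in B\in F$, and let all the other entries be zero.
This is a forest model of $G$ with $\det M[F]=1$.

The linkages of its graph $T$ with ends in $V$ correspond to the thin linkages of $G$.
For such a linkage, eliminating the unused blocks shows that the determinant of its complement in $T$ is $d_\LL$.
By~\eqref{eq:paths}, \eqref{eq:schur} and Lemma~\ref{lem:forest}(i), the nonzero $j$-minors of $L(G,X)$ are therefore, up to sign, the polynomials $d_\LL$ of the thin $(n-j)$-linkages.
They are a Gr\"obner basis by Theorem~\ref{thm:dh}.

Each $d_\LL$ is $x^{V\setminus V(\LL)}$ plus an integer combination of proper divisors of this monomial.
So the linkages with maximal vertex sets give the minimal generators of $\Lt(I_j(G,X))$.
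A proper divisor of a minimal generator is not in $\Lt(I_j(G,X))$.
Hence two such linkages with the same vertex set give the same polynomial, and the basis is reduced.

The basis is monic with integer coefficients, so division by it can be carried out in $\mathbb Z[X]$.
Every element of the critical ideal over $\mathbb Z$ has remainder zero.
Thus the basis generates this ideal, and the monomials divisible by none of its leading monomials form a $\mathbb Z$-basis of the quotient.
Tensoring with $\mathcal P$ shows that they form a $\mathcal P$-basis of $\mathcal P[X]/I_j(G,X)$.
So every element of $I_j(G,X)\subseteq\mathcal P[X]$ also has remainder zero, as required.
\end{proof}

\begin{Example}
Let $G=K_n$ and $j\le n-1$.
A thin $(n-j)$-linkage with maximal vertex set consists of one edge and $n-j-1$ single vertices.
Then $G_\LL$ has $j-1$ vertices and no edges, and $d_\LL=\prod_{v\notin V(\LL)}(x_v+1)$.
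This is~\cite[Theorem 3.16]{CV}.
\end{Example}

We now recall the conjecture of~\cite{CVtrees}.
Let $G$ be a tree, and let $G^\ell$ be obtained by adding a loop at each vertex.
A \emph{$2$-matching} of $G^\ell$ is a set $\mathcal M$ of edges that meets each vertex at most twice, where a loop counts twice.
It is \emph{minimal} if no $2$-matching of the same size has a set of loops properly contained in that of $\mathcal M$.
After orienting the paths of $\mathcal M$, let $d(\mathcal M,X)$ be the minor of $L(G,X)$ indexed by the tails and the heads of its edges, normalized to have positive leading coefficient.

\begin{Corollary}
If $G$ is a tree with $n$ vertices and $1\le j\le n$, then
\[
\{d(\mathcal M,X)\mid\mathcal M\text{ is a minimal $2$-matching of $G^\ell$ of size }j\}
\]
is the reduced Gr\"obner basis of $I_j(G,X)\subseteq\mathbb Z[X]$ for every term order.
\end{Corollary}
\begin{proof}
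Every linkage $\LL$ of a tree is thin, and $d_\LL=\det L(G\setminus V(\LL),X)$.
Take the edges of $\LL$ together with the loops at $V\setminus V(\LL)$.
This is a bijection from the $(n-j)$-linkages to the $2$-matchings $\mathcal M$ of size $j$, and maximal vertex sets correspond to minimal $2$-matchings.
By Lemma~\ref{lem:forest}(i) we have $d(\mathcal M,X)=d_\LL$, so Theorem~\ref{thm:block} applies.
\end{proof}

\subsection{Graphs that are not distance-hereditary}
We finish with a converse to Theorem~\ref{thm:dh}.
The \emph{corona} $G^\circ$ of $G$ is obtained by attaching a new leaf $v'$ to each vertex $v$.
We denote the variable of $v'$ by $y_v$, and the generalized Laplacian matrix of $G^\circ$ by $L^\circ$.

\begin{Theorem}\label{thm:sharp}
For a graph $G$ with $n\ge2$ vertices and a field $K$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is distance-hereditary.
\item For every $j$, the $j$-minors of $L^\circ$ are a universal Gr\"obner basis of $I_j(L^\circ)$.
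\item The $(2n-2)$-minors of $L^\circ$ are a Gr\"obner basis of $I_{2n-2}(L^\circ)$ for some term order.
\end{enumerate}
Thus the distance-hereditary graphs form the largest class that is closed under adding pendant vertices and satisfies the conclusion of Theorem~\ref{thm:dh}.
\end{Theorem}
\begin{proof}
The corona of a distance-hereditary graph is distance-hereditary, so (i) implies (ii).
Clearly (ii) implies (iii).
Suppose that $G$ is not distance-hereditary.
To disprove (iii), we may assume that $K$ is algebraically closed.

\begin{Claim}\label{cl:leaf}
If $D=\det L^\circ(R;R')\neq0$ and $v'\notin R\cup R'$, then $y_v$ divides $\lp(D)$ for every term order.
\end{Claim}
\begin{proof}
If $v\in R\cup R'$, then $y_v$ is the only nonzero entry in its row or in its column, so it divides $D$.
Otherwise $D=(x_vy_v-1)D_1+y_vD_2$, where $D_1$ and $D_2$ involve neither $x_v$ nor $y_v$.
If a monomial $m$ of $D$ is not divisible by $y_v$, then the larger monomial $x_vy_vm$ also occurs in $D$.
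\end{proof}

For a point $\xi=((\alpha_v:\beta_v))_{v\in V}$ of $(\mathbb P^1)^V$, let $\nu(\xi)$ be the nullity of $\diag(\alpha)-A\diag(\beta)$.
Equivalently, $\nu(\xi)$ is the nullity of the generalized Laplacian matrix of the subgraph induced by $\{v\mid\beta_v\ne0\}$, evaluated at $x_v=\alpha_v/\beta_v$.
A vector $\varphi\in\ker L^\circ$ satisfies $\varphi_v=y_v\varphi_{v'}$.
Substituting this in the remaining equations gives
\begin{equation}\label{eq:corona}
\operatorname{nullity}L^\circ(x,y)=\nu\big((x_vy_v-1:y_v)_{v\in V}\big).
\end{equation}
The set $Z=\{\xi\mid\nu(\xi)\ge3\}$ is closed, since it is defined by multihomogeneous minors.

\begin{Claim}\label{cl:five}
There is a set $B$ of five vertices such that the projection $Z\to(\mathbb P^1)^{V\setminus B}$ is not surjective.
\end{Claim}
\begin{proof}
Consider first a symmetric $5\times5$ matrix over $K$ whose graph is a house, a gem or $C_5$.
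In each of these graphs there is an induced $P_4$, any four vertices contain an induced $P_3$, and any three vertices contain an edge.
An induced path with $r$ vertices gives a nonsingular triangular submatrix of order $r-1$.
Hence every principal submatrix has nullity at most two.

By (b), the graph $G$ has an induced subgraph $H$ that is a house, a gem, a domino or a cycle of length at least five.
If $H$ has five vertices, let $B=V(H)$.
If $H$ is a longer cycle, let $B$ consist of five consecutive vertices.
If $H$ is a domino, let $B$ omit one vertex of degree two.
Put $\xi_v=(1:0)$ for $v\notin H$, and give the vertices of $H\setminus B$ finite values at which $L(H\setminus B,X)$ is invertible.

When $H\setminus B$ is not empty, it is the interior of a path between two nonadjacent vertices of $B$, and eliminating it creates a nonzero entry between them.
So in every case the Schur complement on $B$ has a house, a gem or $C_5$ as its graph.
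For any choice of $(\xi_v)_{v\in B}$, the number $\nu(\xi)$ is the nullity of a principal submatrix of such a matrix, and hence $\nu(\xi)\le2$.
\end{proof}

The image of $Z$ in Claim~\ref{cl:five} is closed, because $(\mathbb P^1)^B$ is complete.
So some nonzero multihomogeneous polynomial $g$ in the coordinates $\alpha_v,\beta_v$ with $v\notin B$ vanishes on $Z$.
(If $V=B$, then $Z$ is empty and $g=1$.)
Let $f$ be obtained from $g$ by substituting $\alpha_v=x_vy_v-1$ and $\beta_v=y_v$.
Every point of $\mathbb P^1$ has the form $(xy-1:y)$, so $f\neq0$.
By~\eqref{eq:corona} and the Nullstellensatz, some power $f^r$ lies in $I_{2n-2}(L^\circ)$.

The polynomial $f^r$ involves none of the five variables $y_v$ with $v\in B$.
On the other hand, a $(2n-2)$-minor has $|R\cup R'|\le4$.
By Claim~\ref{cl:leaf}, if it is nonzero, then its leading monomial is divisible by one of these five variables.
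Therefore no such leading monomial divides $\lp(f^r)$, and (iii) fails.
\end{proof}

Our last example shows that $k=1$ is the only positive integer for which the minors omitting $k$ rows and $k$ columns are a Gr\"obner basis for all graphs.
It uses the odd suns, whose maximum nullity is known to be smaller than their path cover number~\cite{BFH}.

\begin{Example}
Let $k\ge2$ and $G=C_{2k+1}$, so that $G^\circ$ has $N=4k+2$ vertices.
Every evaluation of $L(G,X)$ has nullity at most two.
A proper induced subgraph of $G$ is a union of at most $k$ paths, and each path contributes nullity at most one.
By~\eqref{eq:corona} and the Nullstellensatz, $I_{N-k}(L^\circ)=\langle1\rangle$ over every field.
However, $G^\circ$ has $2k+1$ leaves, so by Claim~\ref{cl:leaf} no $(N-k)$-minor is a nonzero constant.
\end{Example}

\end{document}
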